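\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\dirichlet}{\mathsf d}
\newcommand{\points}{\mathsf P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bigo}{\operatorname{O}}
\newcommand{\littleo}{\operatorname{o}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
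\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prime orbit theorems for groups of automorphisms]
{Prime orbit theorems for groups of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the type of orbit growth of every group of automorphisms
of a torus, and of every finitely generated subgroup of~$\GL_d(\Q)$
acting on its solenoid. When the number of closed orbits of size at
most~$N$ is finite, it grows exponentially, at an intermediate rate, or
polynomially, according to the value of one algebraic invariant, and
there are gaps between the three types. In the polynomial case, if the
Zariski closure has unipotent radical in the sense that its solvable
radical is unipotent, we prove a prime orbit theorem: the count is
asymptotic to~$CN^a(\log N)^{b-1}$. The exponent~$a$ is rational and is
given by a formula involving jets. The exponent~$b$ is algebraic, and
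it is irrational for~$\SL_2(\Z)$ acting on binary cubic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let~$\Gamma$ be a group of homeomorphisms of a compact metric
space~$X$. By a closed orbit we mean a finite set of the
form~$\tau=\Gamma x$. A prime orbit theorem is an asymptotic formula for
\[
\pi_\Gamma(N)=\left|\{\tau\text{ a closed orbit of }\Gamma\colon
|\tau|\le N\}\right|.
\]
For a single hyperbolic map the model is the work of Parry and
Pollicott~\cite{PP}. Ergodic toral automorphisms were treated by
Waddington~\cite{Wad}, and the~$S$-integer maps of~\cite{CEW} with~$S$
finite by Everest, Miles, Stevens and Ward~\cite{EMSW1}. The growth in
these cases is exponential. In~\cite{EMSW2} the same four authors found
a class of group endomorphisms with polynomially bounded orbit growth.
They showed that the right generating function in that situation is the
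Dirichlet series
\[
\dirichlet_\Gamma(z)=\sum_{\tau}|\tau|^{-z},
\]
and obtained asymptotics of the shape~$CN^{\sigma}(\log N)^{K}$ with
integers~$\sigma$ and~$K$, sometimes with an oscillating factor. The
growth is slow in their systems because all but finitely many primes
have been inverted.

For larger acting groups, Miles and Ward counted the closed orbits of
full shifts over nilpotent groups~\cite{MW1} and of some
algebraic~$\Z^2$-actions~\cite{MW2}. Miles~\cite{Miles1},
\cite[Th.~2.5]{Miles2} proved that periodic points grow
subexponentially for mixing actions on solenoids of
polycyclic-by-finite groups of Hirsch length at least two. We know of no
general result beyond such groups, even on the torus.

This paper treats an \emph{arbitrary} group~$\Gamma$ of automorphisms
of~$\T^d$, or of the solenoid dual to~$\Z[1/M]^d$. It may be arithmetic
or thin, it may act reducibly, and it need not be ergodic or finitely
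generated. We ask which of these groups have polynomial orbit growth,
so that the Dirichlet series of~\cite{EMSW2} converges somewhere, and
what the prime orbit theorem is for them.

The first question is answered by an
invariant~$r\in\{0,1,2,\dots,\infty\}$, the \emph{abelian rank}
(Definition~\ref{def:rank}). If~$r=0$ then~$\pi_\Gamma(N)$ is
eventually infinite. Theorem~\ref{thm:types} shows that the growth is
exponential if~$r=1$, that
\[
\exp\bigl(N^{A/\log\log N}\bigr)\le\pi_\Gamma(N)\le
\exp\bigl(\littleo(N^{1/r})\bigr)
\]
if~$2\le r<\infty$, and that the growth is polynomial if~$r=\infty$.
Thus polynomial growth fails only when there is a subtorus (or
subsolenoid) on which the action is virtually abelian.

For the second question, suppose that~$r=\infty$ and that the solvable
radical of the Zariski closure of~$\Gamma$ is unipotent.
Theorem~\ref{thm:pot} gives
\[
\pi_\Gamma(N)\sim CN^a(\log N)^{b-1},
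\]
with~$a$ rational and~$b$ algebraic. No oscillation occurs, because~$a$
is the only singularity of~$\dirichlet_\Gamma$ on the line~$\Re(z)=a$.
On the other hand this singularity need not be a pole. In
Example~\ref{ex:cubics} we find an action of~$\SL_2(\Z)$ on~$\T^4$ with
\[
\pi_\Gamma(N)\sim CN^{2/3}(\log N)^{(3^{5/3}-1)/2}.
\]

The proofs draw on several earlier ideas. The use of resolution of
singularities and Artin~$L$-functions to analyse an Euler product
follows du Sautoy and Grunewald~\cite{dSG}, who studied subgroup growth.
Avni~\cite{Avni} proved rationality of the abscissa for representation
zeta functions, whose local terms, like ours, are only approximately
powers of~$p$. Linearizing an orbit problem and expressing it through
ideals of minors is the method used by Rossmann~\cite{Ross} to count the
orbits of a~$p$-adic linear group modulo~$p^k$, without regard to their
sizes. Conjugacy classes of~$3\times3$ matrices were counted by size by
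Avni, Klopsch, Onn and Voll~\cite{AKOV}. In the intermediate case, the
upper bound rests on a theorem of Corvaja and Zannier~\cite{CZ}, used
much as in~\cite{CRZ} and~\cite{Miles1}. The lower bound adapts an
argument of Prachar and of Adleman, Pomerance and Rumely~\cite{APR}.

Two steps are particular to our problem. The first
(Proposition~\ref{prop:reduction}) reduces a general group to an
abelian one at a polynomial cost. The second
(Proposition~\ref{prop:level}) finds the sizes of orbits modulo~$p^k$ up
to a factor~$1+\bigo(1/p)$, by a comparison of moments. This precision
is needed, since a bounded error at each prime would change the power
of~$\log N$.

Throughout,~$C$ denotes a positive constant whose value may change from
line to line. Constants may depend on~$\Gamma$ but not on~$N$ or on the
prime~$p$. We write~$\mathbb N_0$ for the non-negative integers.

\section{Abelian rank}\label{sec:rank}

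Fix a finite set~$S$ of primes, possibly empty. Put~$\Z_S=\Z[1/p\colon
p\in S]$ and~$\Q_S=\R\times\prod_{p\in S}\Q_p$, and let
\[
X=(\Q_S/\Z_S)^d,\qquad V=\Q^d.
\]
The compact group~$X$ is dual to~$\Z_S^d$, and is~$\T^d$ if~$S$ is
empty. Its automorphism group is~$\GL_d(\Z_S)$, and~$\Gamma$ will always
be a subgroup of this. Any finitely generated subgroup of~$\GL_d(\Q)$
arises for some~$S$. The torsion subgroup of~$X$ is
\begin{equation}\label{eq:torsion}
X_{\mathrm{tors}}=(\Q/\Z_S)^d=\bigoplus_{p\notin S}(\Q_p/\Z_p)^d.
\end{equation}
For a subspace~$U\subset V$, write~$X_U$ for the image of~$U\otimes\Q_S$
in~$X$.

\begin{definition}\label{def:rank}
The \emph{abelian rank}~$r(\Gamma)$ is the least~$r\ge0$ for which some
finite-index subgroup of~$\Gamma$ preserves a non-zero
subspace~$U\subset V$ and induces on it a group isomorphic to~$\Z^r$. If
there is no such~$r$, then~$r(\Gamma)=\infty$.
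\end{definition}

Let~$G$ be the identity component of the Zariski closure of~$\Gamma$,
and set
\[
\Gamma^\circ=\Gamma\cap G,\qquad
\Delta=[\Gamma^\circ,\Gamma^\circ],\qquad W=V^{\Delta}.
\]
Every finite-index subgroup of~$\Gamma^\circ$ is Zariski dense in~$G$.
The Zariski closure of~$\Delta$ is~$[G,G]$, a connected group whose
radical is unipotent. (Here and below, \emph{radical} means solvable
radical.) The next lemma shows how to compute the abelian rank.

\begin{lemma}\label{lem:rank}
Each composition factor~$W_i$ of the~$\Gamma^\circ$-module~$W$ is
isomorphic to a submodule of~$W$. It may be identified with a number
field~$\K_i$, on which~$\Gamma^\circ$ acts through a
homomorphism~$\chi_i$ to the~$S$-units. Moreover
\[
r(\Gamma)=\min_i\operatorname{rank}\chi_i(\Gamma^\circ),
\]
and~$r(\Gamma)=\infty$ if and only if~$W=0$.
\end{lemma}

\begin{proof}
The image of~$\Q[\Gamma^\circ]$ in~$\operatorname{End}(W)$ is
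commutative, so it is a product of local algebras. Its simple modules
are its residue fields~$\K_i$, and each is a submodule of the faithful
module~$W$. The numbers~$\chi_i(\gamma)^{\pm1}$ are integral
over~$\Z_S$. Hence~$\chi_i(\Gamma^\circ)$ is a finitely generated group
of~$S$-units, of rank~$r_i$ say, and~$r(\Gamma)\le r_i$.

Conversely, let a finite-index subgroup induce~$\Z^r$ on~$U\ne0$. By
Zariski density,~$G$ preserves~$U$ and acts on it commutatively.
So~$U\subset W$. Then~$U$ contains a copy of some~$W_i$,
and~$r_i\le r$.
\end{proof}

If the radical of~$G$ is unipotent, then~$G/[G,G]$ is unipotent and
every~$\chi_i$ is trivial. In that case~$r(\Gamma)=\infty$ if~$V^G=0$,
and~$r(\Gamma)=0$ otherwise.

\begin{lemma}\label{lem:torsion}
Every point with a finite~$\Gamma$-orbit lies
in~$X_U+X_{\mathrm{tors}}$, where~$U=V^G$.
\end{lemma}

\begin{proof}
The stabilizer of the point in~$\Gamma^\circ$ is Zariski dense in~$G$.
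It therefore contains~$\gamma_1,\dots,\gamma_n$
with~$\bigcap_i\ker(\gamma_i-1)=U$. Stack the matrices~$\gamma_i-1$ and
put the result in Smith normal form over~$\Z_S$. This shows that their
common kernel on~$X$ is the sum of~$X_U$ and a finite group.
\end{proof}

\section{Orbit growth and the Dirichlet series}\label{sec:results}

\begin{theorem}\label{thm:types}
Let~$\Gamma$ be any subgroup of~$\GL_d(\Z_S)$, and let~$r=r(\Gamma)$.
There are constants~$A,B>0$ for which the following holds for all
large~$N$.
\begin{enumerate}
\item If~$r=0$ then~$\pi_\Gamma(N)=\infty$.
\item If~$r=1$ then~$e^{AN}\le\pi_\Gamma(N)\le e^{BN}$.
\item If~$2\le r<\infty$ then
\[
\exp\bigl(N^{A/\log\log N}\bigr)\le\pi_\Gamma(N)\le
\exp\bigl(\littleo(N^{1/r})\bigr).
\]
\item If~$r=\infty$ then~$AN^{1/d}\le\pi_\Gamma(N)\le N^B$.
\end{enumerate}
\end{theorem}

In particular there are two gaps. Orbit growth that is subexponential is
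at most~$\exp(\littleo(\sqrt N))$, and orbit growth that is not
polynomially bounded is at least~$\exp(N^{A/\log\log N})$. The
series~$\dirichlet_\Gamma$ has a half-plane of convergence precisely
when~$r=\infty$.

To describe the abscissa of convergence, let~$\g\subset M_d(\Q)$ be the
Lie algebra of~$G$. For~$k\ge1$ and~$m\ge0$ put~$R_k=\C[t]/(t^k)$ and
\[
Z_{k,m}=\{v\in R_k^d\colon v\not\equiv0\bmod t,\
\dim_{\C}(\g\otimes R_k)v=m\}.
\]
This is a locally closed subset of~$\C^{dk}$. When it is not empty we
write~$n(k,m)$ for its dimension.

\begin{theorem}\label{thm:pot}
Let~$\Gamma$ be a subgroup of~$\GL_d(\Z_S)$ for which the radical of~$G$
is unipotent and~$V^G=0$. Then
\[
\pi_\Gamma(N)\sim CN^a(\log N)^{b-1},
\]
where~$C>0$, the exponent~$b$ is a positive algebraic number, and~$a$ is
the positive rational number
\begin{equation}\label{eq:a}
a=\max_{k,m}\frac{n(k,m)+1}{m}-1.
\end{equation}
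Both~$a$ and~$b$ depend only on the algebraic group~$G\subset\GL_d$. The
series~$\dirichlet_\Gamma$ converges for~$\Re(z)>a$, and continues
analytically to every point of the line~$\Re(z)=a$ other than~$a$.
\end{theorem}

A formula for~$b$ is given in~\eqref{eq:b}.

\begin{remark}
(1) Given the hypothesis on the radical, the condition~$V^G=0$ says only
that~$\pi_\Gamma(N)$ is always finite. The hypothesis on the radical
holds if~$G$ is semisimple or perfect, and if~$\Gamma$ is generated by
unipotent matrices. It also holds if every finite-index subgroup
of~$\Gamma$ has finite abelianization, and so for every group with
property~(T).

\noindent(2) A thin group has the same exponents as the arithmetic group
in which it is Zariski dense. By~\eqref{eq:a}, the exponent~$a$ depends
only on the complex Lie algebra~$\g\otimes\C\subset M_d(\C)$.

\noindent(3) Two things are left open. We do not determine the order
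of~$\log\pi_\Gamma(N)$ in Theorem~\ref{thm:types}(3). We also do not
prove an asymptotic formula when~$r=\infty$ and the radical of~$G$
contains a non-trivial torus. In that case the sizes of orbits can
involve the multiplicative orders of fixed algebraic numbers to varying
moduli. Theorem~\ref{thm:pot} still applies to~$\Delta$, and gives an
upper bound because~$\pi_\Gamma\le\pi_\Delta$.
\end{remark}

\section{Examples}

\begin{example}
A single ergodic toral automorphism has~$r=1$. The group generated
by~$2$ and~$3$, acting on the solenoid dual to~$\Z[1/6]$, has~$r=2$.

Ergodicity does not decide the growth. The group~$\SL_2(\Z)\ltimes\Z^2$
acts on~$\T^2\times\T$ by~$(x,y)\mapsto(\gamma x+yw,y)$. This action is
not ergodic, but~$r=\infty$ and Theorem~\ref{thm:pot} applies. The group
of transposed matrices is ergodic, but it fixes a circle pointwise and
has~$r=0$.
\end{example}

\begin{example}
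Let~$\Gamma=\SL_d(\Z)$ act on~$\T^d$, with~$d\ge2$. The points of exact
order~$q$ form one orbit, so
\[
\dirichlet_\Gamma(z)=\prod_p\left(1+\frac{(p^d-1)^{-z}}{1-p^{-dz}}\right).
\]
Here~$Z_{k,m}$ is empty unless~$m=dk$, and~$n(k,dk)=dk$. The maximum
in~\eqref{eq:a} is attained at~$k=1$, and~$\pi_\Gamma(N)\sim CN^{1/d}$.
\end{example}

In the next example the stabilizers are disconnected, and this is enough
to make the exponent of the logarithm irrational.

\begin{example}\label{ex:cubics}
Let~$\SL_2(\Z)$ act on~$\T^4$ through its action on the coefficients of
binary cubic forms in~$x$ and~$y$. The Lie algebra is spanned
by~$y\partial_x$,~$x\partial_x-y\partial_y$ and~$x\partial_y$.
Let~$v\in R_k^4$ be non-zero modulo~$t$.

If~$v$ is not the cube of a linear form modulo~$t$, then~$m=3k$. These
forms make up a set of dimension~$4k$, and~$(4k+1)/3k\le5/3$, with
equality only for~$k=1$.

Otherwise we may suppose that the coefficient of~$x^3$ is a unit~$u$. A
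unique substitution~$x\mapsto x+cy$ brings~$v$ to the
form~$ux^3+sxy^2+s'y^3$, and~$s\equiv s'\equiv0\bmod t$. The three
operators send this form to
\[
3ux^2y+sy^3,\qquad 3ux^3-sxy^2-3s'y^3,\qquad 2sx^2y+3s'xy^2.
\]
Hence~$m=3k-j$, where~$j=\min\{k,2\ord s,\ord s'\}\ge1$.
Since~$u,c,s,s'$ are coordinates, we get~$n(k,3k-j)\le4k-j-\lceil
j/2\rceil$. The ratio~$(n+1)/m$ is now less than~$5/3$,
because~$2j-3\lceil j/2\rceil+3<3k$ for~$1\le j\le k$.

So~$a=2/3$, and only~$(k,m)=(1,3)$ attains the maximum. The stabilizer
in~$\SL_2$ of a cubic with distinct roots has order~$3$, and permutes
the roots cyclically. For a cubic over~$\F_p$, with~$p>3$, all three
elements are rational if Frobenius permutes the roots evenly, and only
one is rational otherwise. Each case accounts
for~$\frac12p^4+\bigo(p^3)$ forms. Formula~\eqref{eq:b} therefore
gives~$b=\frac12(1+3^{5/3})$, and
\[
\pi_\Gamma(N)\sim CN^{2/3}(\log N)^{(3^{5/3}-1)/2}.
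\]
In particular~$\dirichlet_\Gamma$ is not meromorphic at~$z=2/3$.
\end{example}

\section{Orbits of points of prime-power order}\label{sec:local}

Both proofs use the results of this section. We assume here that the
radical of~$G$ is unipotent, but we allow~$V^G\ne0$.

\subsection{Strong approximation}

Let~$\rho\colon H\to G$ be the simply connected cover, obtained by
replacing a Levi subgroup of~$G$ by its simply connected cover. Fix an
embedding of~$H$ in a general linear group over~$\Q$. Let~$A_1,\dots,A_e$
be a basis of~$\g\cap M_d(\Z)$. For a suitable integer~$M$, divisible by
the primes in~$S$, the group~$H$ extends to a smooth affine group scheme
over~$\Z[1/M]$ with connected fibres. We may also arrange that~$\rho$
extends to a homomorphism~$H\to\GL_d$ whose derivative identifies the
Lie algebra of~$H$ with the span of the~$A_i$.

We use Nori's strong approximation theorem~\cite[Th.~5.4]{Nori} in the
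following form. If~$P$ is a connected, simply connected, perfect linear
algebraic group over~$\Q$, then a finitely generated Zariski dense
subgroup of~$P(\Z_S)$ has open closure in~$\prod_{p\notin S}P(\Z_p)$.

\begin{proposition}\label{prop:sa}
The closure~$\overline\Gamma$ of~$\Gamma$
in~$\prod_{p\notin S}\GL_d(\Z_p)$ has an open normal
subgroup~$K=\prod_{p\notin S}K_p$, where each~$K_p$ is open
in~$G(\Q_p)$, and~$K_p=\rho(H(\Z_p))$ for all large~$p$.
\end{proposition}

\begin{proof}
A surjective homomorphism of algebraic groups maps~$S$-arithmetic
subgroups to~$S$-arithmetic subgroups~\cite[Th.~5.9]{PR}. So
if~$\Lambda=H(\Z_S)\cap\rho^{-1}(\Gamma)$, then~$\rho(\Lambda)$ has
finite index in~$\Gamma$, and~$\Lambda$ is Zariski dense in~$H$.

A Zariski dense group of rational points of a connected linear group has
a finitely generated dense subgroup. Indeed, take a finitely generated
subgroup whose closure has the largest possible dimension. The identity
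component of that closure is normal, and modulo it the whole group is
torsion. A torsion subgroup of~$\GL_n(\Q)$ is finite, so that component
is everything.

Let~$P$ be the last term of the derived series of~$H$. It is perfect and
simply connected, and~$H/P$ is unipotent. The group~$\Lambda\cap P$
contains the corresponding term of the derived series of~$\Lambda$, so
it is Zariski dense in~$P$. By Nori's theorem its closure
in~$\prod P(\Z_p)$ is open. The image of~$\Lambda$ in the unipotent
group~$H/P$ is Zariski dense. It therefore contains an arithmetic
subgroup, by Mal'cev's theory, and its adelic closure is open too.

It follows that the closure of~$\Lambda$ has finite index in the compact
group~$\prod H(\Z_p)$. So it contains an open subgroup~$\prod U_p$,
with~$U_p=H(\Z_p)$ for large~$p$. The group~$\prod\rho(U_p)$ is closed
and of finite index in~$\overline\Gamma$. Let~$K$ be the intersection of
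its finitely many conjugates. This is again a product, and it has finite
index in~$\prod\rho(U_p)$. Hence~$K_p$ is open in~$\rho(U_p)$ for
all~$p$, and equal to it for large~$p$.
\end{proof}

The groups~$\Gamma$ and~$\overline\Gamma$ have the same orbits
on~$X_{\mathrm{tors}}$. If~$x=\sum x_p$ is the decomposition given
by~\eqref{eq:torsion}, then
\begin{equation}\label{eq:mult}
|Kx|=\prod_p|K_px_p|.
\end{equation}
We identify the points of exact order~$p^k$ with the vectors
in~$(\Z/p^k)^d$ that are \emph{primitive}, meaning non-zero modulo the
maximal ideal.

\subsection{Linearization}

Let~$\mathcal O$ be~$\Z_p$ or a power series ring~$F[[t]]$ over a field,
with uniformizer~$\varpi$. For~$v\in(\mathcal O/\varpi^k)^d$, let~$m(v)$
be the length of the submodule generated by~$A_1v,\dots,A_ev$. We
regard~$Z_{k,m}$ as a scheme over~$\Z$, defined by rank conditions, whose
points over a field~$F$ are the primitive~$v\in(F[t]/t^k)^d$
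with~$m(v)=m$.

Let~$I_j\subset\Z[x_1,\dots,x_d]$ be generated by the~$j\times j$ minors
of the matrix~$(A_1x,\dots,A_ex)$, with~$I_0=(1)$. Let~$\ell$ be the
generic rank of this matrix. The Smith normal form shows that, for any
lift~$x\in\mathcal O^d$ of~$v$,
\begin{equation}\label{eq:minors}
m(v)=\max_{0\le j\le\ell}\bigl(jk-\ord I_j(x)\bigr).
\end{equation}
Here~$\ord I(x)$ is the least valuation of an element of~$I$ evaluated
at~$x$. Write~$\g_p=\sum_i\Z_pA_i$.

\begin{lemma}\label{lem:lie}
There are integers~$j_p$, equal to~$1$ for all large~$p$, such that
\[
|K_pv|\ge|p^{j_p}\g_pv|\ge p^{m(v)-ej_p}
\]
for all~$p\notin S$, all~$k\ge1$ and all~$v\in(\Z/p^k)^d$.
\end{lemma}

\begin{proof}
If~$j$ is large, then~$K'=\exp(p^j\g_p)$ is a subgroup of~$K_p$
(see~\cite[Ch.~9]{DDMS}). For large~$p$ we may take~$j=1$, since~$\rho$
commutes with the exponential map. We take~$j\ge2$ if~$p=2$.

The exponential is an isometry from~$p^j\g_p$ onto~$K'$, so it induces a
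bijection between their images modulo~$p^k$. For~$A\in p^j\g_p$ we
have~$\exp(A)-1=uA$ with~$u\in\GL_d(\Z_p)$. So the bijection carries the
annihilator of~$v$ onto the stabilizer of~$v$,
and~$|K'v|=|p^j\g_pv|$. The second inequality holds because~$\g_pv$
has~$e$ generators.
\end{proof}

We next recall Denef's formula. Let~$J_1,\dots,J_n$ be non-zero ideals
of~$\Z[x_1,\dots,x_D]$. By Hironaka's theorem there is a proper
birational morphism~$\theta\colon Y\to\mathbb A^D$ over~$\Q$, with~$Y$
smooth, and there are smooth divisors~$E_1,\dots,E_u$ on~$Y$ with normal
crossings, having the following properties. The ideal~$J_j$ pulls back
to the ideal of~$\sum_iN_{j,i}E_i$, and the Jacobian of~$\theta$ has
divisor~$\sum_i(\nu_i-1)E_i$, where~$\nu_i\ge1$.

For~$\alpha\in\mathbb N_0^u$ let~$E_\alpha^\circ$ be the set of points
lying on exactly those~$E_i$ with~$\alpha_i>0$. It is empty or of
codimension~$|\supp\alpha|$. Put
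\[
\kappa_\alpha(p)=p^{-D}(p-1)^{|\supp\alpha|}\,|E_\alpha^\circ(\F_p)|,
\]
which is bounded independently of~$\alpha$ and~$p$. For all large~$p$,
for~$\mathcal O=\Z_p$ or~$\F_p[[t]]$, and for any function~$\phi\ge0$,
\begin{equation}\label{eq:denef}
\int_{\mathcal O^D}\phi\bigl((\ord J_j(x))_j\bigr)\,dx
=\sum_\alpha\kappa_\alpha(p)\,p^{-\nu\cdot\alpha}\,
\phi\bigl((N_j\cdot\alpha)_j\bigr).
\end{equation}
See~\cite[Th.~3.1]{Denef} and~\cite[Sec.~3]{dSG}, and~\cite{VZ} for
ideals. The proof is a change of variables along~$\theta$ at a prime of
good reduction, and is the same for the two rings.

\subsection{A fixed level}

Lemma~\ref{lem:lie} may be wrong by a power of~$p$. This will not matter
for large~$k$, but for small~$k$ we need much more.

Call a function~$w$ on the primes \emph{Frobenian} if, for large~$p$, it
is the value at Frobenius of a rational-valued class function on the
Galois group of a finite Galois extension of~$\Q$. Write~$\overline w$
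for the mean of that class function. Let~$\Psi\subset\GL_d(\Z_S)$ be a
finite set containing the identity. Call~$v\in(\Z/p^k)^d$
\emph{$\Psi$-stable} if~$\psi v\in K_pv$ for every~$\psi\in\Psi$.

\begin{proposition}\label{prop:level}
Fix~$k$,~$m$ and~$\Psi$. Let~$T_p$ be the set of
primitive~$v\in(\Z/p^k)^d$ with~$m(v)=m$. If~$Z_{k,m}(\C)$ is empty,
then~$T_p$ is empty for large~$p$. Otherwise put~$n=n(k,m)$. There are
an integer~$c_0$ and Frobenian functions~$w_1,\dots,w_{c_0}\ge0$ such
that the following holds for large~$p$.
\begin{enumerate}
\item For each~$v\in T_p$ there is an integer~$c(v)$
with~$1\le c(v)\le c_0$ and
\[
|K_pv|=\frac{p^m}{c(v)}\bigl(1+\bigo(1/p)\bigr).
\]
\item The number of~$\Psi$-stable~$v\in T_p$ with~$c(v)=c$ is
\[
w_c(p)\,p^n+\bigo(p^{n-1/2}).
\]
\end{enumerate}
If~$\Psi=\{1\}$, then~$\sum_c\overline{w}_c>0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:minors} and~\eqref{eq:denef} we
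have~$|T_p|=|Z_{k,m}(\F_p)|$ for large~$p$. This proves the first
assertion.

Let~$R$ be~$\Z/p^k$ or~$\F_p[t]/t^k$. Since~$H$ is smooth with connected
fibres,
\[
|H(R)|=p^{e(k-1)}|H(\F_p)|=p^{ek}\bigl(1+\bigo(1/p)\bigr),
\]
and the orbits of~$K_p$ on~$(\Z/p^k)^d$ are those of~$H(\Z/p^k)$. Over
either ring, let~$y(v)$ be the order of the stabilizer of~$v\in R^d$
in~$H(R)$, and define~$\Psi$-stability using~$H(R)$. Put~$f=ek-m$.

\emph{Step 1: stabilizers over~$\F_p[t]/t^k$.} Let~$H_k$ be the Weil
restriction of~$H$ from~$\Z[1/M][t]/t^k$ to~$\Z[1/M]$. This is a smooth
affine group scheme of relative dimension~$ek$, acting
on~$\mathbb A^{dk}$. The stabilizers~$H_{k,v}$ of the points~$v$
of~$Z_{k,m}$ form a family of finite type, and each has a Lie algebra of
dimension~$f$.

Group schemes in characteristic zero are smooth. So the constructible
set of points~$v$ with~$\dim H_{k,v}\ne f$ has no point of
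characteristic zero, and it lies over finitely many primes. The number
of geometric components of a fibre in a family of finite type is
bounded, by~$c_0$ say. By Lang's theorem, for large~$p$
and~$v\in Z_{k,m}(\F_p)$,
\[
y(v)=c(v)\,|H_{k,v}^\circ(\F_p)|,
\]
where~$c(v)\le c_0$ is the number of components fixed by Frobenius.

The order of a connected linear algebraic group of dimension~$f$
over~$\F_p$ is the value at~$p$ of a monic polynomial of degree~$f$,
taken from a finite list depending only on~$f$. This follows from the
order formula for finite reductive groups, since the unipotent radical
contributes a power of~$p$. Thus
\begin{equation}\label{eq:y}
y(v)=c(v)\,p^f\bigl(1+\bigo(1/p)\bigr),
\end{equation}
and~$y$ takes at most~$B$ values on~$Z_{k,m}(\F_p)$, with~$B$ independent
of~$p$. For large~$p$ the value~$y(v)$ determines~$c(v)$.

\emph{Step 2: transfer to~$\Z/p^k$.} For~$j\ge|\Psi|$ let
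\[
M_j(R)=\sum_v y(v)^j,
\]
summed over the primitive~$\Psi$-stable~$v\in R^d$ with~$m(v)=m$. List
the elements of~$\Psi$ as~$\psi_1,\dots,\psi_j$, with repetitions. The
equation~$\rho(h)v=\psi_iv$ has either~$y(v)$ solutions~$h\in H(R)$ or
none. So~$M_j(R)$ is the number of
tuples~$(v,h_1,\dots,h_j)\in R^d\times H(R)^j$ with
\begin{equation}\label{eq:tuples}
v\text{ primitive},\qquad m(v)=m,\qquad
\rho(h_i)v=\psi_iv\quad(1\le i\le j).
\end{equation}
Embed~$H$ as a closed subscheme of an affine space.
By~\eqref{eq:minors}, all the conditions on a tuple are conditions on
the orders of finitely many fixed ideals. Hence~\eqref{eq:denef} gives
\[
M_j(\Z/p^k)=M_j(\F_p[t]/t^k)
\qquad(|\Psi|\le j\le|\Psi|+2B)
\]
for large~$p$.

Let~$y_1,y_2,\dots$ be the distinct values of~$y$ on~$Z_{k,m}(\F_p)$.
The sum
\[
\sum_vy(v)^{|\Psi|}\prod_i\bigl(y(v)-y_i\bigr)^2
\]
is a linear combination of these moments, so it is the same for both
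rings. It vanishes over~$\F_p[t]/t^k$, and its terms are non-negative.
Therefore every~$y(v)$ occurring over~$\Z/p^k$ is one of the~$y_i$. By
Vandermonde's determinant, the moments then determine the number
of~$\Psi$-stable~$v$ with~$y(v)=y_i$, and this number is the same for
both rings. Taking~$\Psi=\{1\}$ and using~\eqref{eq:y} proves~(1). It is
now enough to prove~(2) over~$\F_p[t]/t^k$.

\emph{Step 3: dependence on~$p$.} Over~$\F_p[t]/t^k$ the
tuples~\eqref{eq:tuples} are the~$\F_p$-points of a scheme of finite
type over~$\Z[1/M]$. Its generic fibre has dimension at most~$n+jf$. The
Lang--Weil estimate (see~\cite[Ch.~7]{Serre}) gives
\[
M_j=u_j(p)\,p^{n+jf}+\bigo(p^{n+jf-1/2}),
\]
where~$u_j(p)$ is the number of geometric irreducible components of
dimension~$n+jf$ of the generic fibre that are fixed by Frobenius
at~$p$. The function~$u_j$ is Frobenian.

Let~$t_c$ be the number in~(2). We have~$t_c=\bigo(p^n)$,
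so~\eqref{eq:y} gives
\[
\sum_{c=1}^{c_0}c^jt_c=u_j(p)\,p^n+\bigo(p^{n-1/2}).
\]
Solving these equations for~$c_0$ consecutive values of~$j$ proves~(2),
with each~$w_c$ a rational linear combination of the~$u_j$.
Since~$t_c\ge0$, Chebotarev's theorem shows that~$w_c\ge0$.
If~$\Psi=\{1\}$, then~$\sum_ct_c=|Z_{k,m}(\F_p)|$.
So~$\sum_cw_c(p)\ge1$ for the primes that split completely in a suitable
number field.
\end{proof}

\section{Proof of Theorem~\ref{thm:types}}

Now~$\Gamma$ is arbitrary, and~$\Gamma^\circ$,~$\Delta$ and~$W$ are as in
Section~\ref{sec:rank}. Let~$\points(N)$ be the number of points of~$X$
whose~$\Gamma^\circ$-orbit has at most~$N$ elements. Let~$\points_W(N)$
be the number of such points in~$X_W$. If~$\iota=[\Gamma:\Gamma^\circ]$,
then
\begin{equation}\label{eq:points}
\pi_\Gamma(N)\le\points(N)\le\iota N\,\pi_\Gamma(\iota N).
\end{equation}

\begin{proposition}\label{prop:reduction}
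We have~$\points_W(N)\le\points(N)\le CN^{2d+2}\,\points_W(N)$.
\end{proposition}

\begin{proof}
Only the second inequality needs proof. We apply
Section~\ref{sec:local} with~$\Delta$ in place of~$\Gamma$, so in this
proof~$K_p$ and~$A_1,\dots,A_e$ refer to~$\Delta$.

Choose a complement~$L$ to~$W\cap\Z_S^d$ in~$\Z_S^d$. It gives a
decomposition~$X=X_W\times X'$, which need not be invariant. Suppose
that~$|\Gamma^\circ x|\le N$, and write~$x=y+x'$ accordingly. By
Lemma~\ref{lem:torsion} applied to~$\Delta$, the point~$x'$ has finite
order~$q$. Since~$\Delta$ fixes~$y$, equation~\eqref{eq:mult} gives
\[
N\ge|\Delta x'|\ge\prod_p|K_px'_p|.
\]

Let~$x'_p$ have order~$p^k>1$. It corresponds to a primitive
vector~$v\in L/p^kL$. The map~$w\mapsto(A_1w,\dots,A_ew)$ has kernel~$W$
on~$V$, so it is injective on~$L$. Hence some~$A_iv$ has additive order
at least~$p^{k-i_p}$, where~$i_p$ depends only on~$p$ and is zero for
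large~$p$. Lemma~\ref{lem:lie} gives
\[
|K_pv|\ge p^{k-i_p-j_p}.
\]
For large~$p$ and~$k\ge2$ this is at least~$p^{k/2}$. For large~$p$
and~$k=1$ we have~$m(v)\ge1$, and Proposition~\ref{prop:level}(1)
gives~$|K_pv|\ge p^{1/2}$. The remaining primes cost a constant factor.
Therefore~$q\le CN^2$.

The point~$qx=qy$ lies in~$X_W$, and its~$\Gamma^\circ$-orbit has at
most~$N$ elements. Given~$q$ and~$qx$, there are at most~$q^d$
possibilities for~$x$. Summing over~$q\le CN^2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}(1) and (4)}

If~$r=0$, then a finite-index subgroup fixes an infinite set~$X_U$
pointwise, which proves~(1).

If~$r=\infty$, then~$W=0$ and~$\points_W(N)=1$. The upper bound in~(4)
follows from Proposition~\ref{prop:reduction} and~\eqref{eq:points}. For
the lower bound, let~$q\le N^{1/d}$ have no prime factor in~$S$. The
points of exact order~$q$ contain an orbit of size at most~$N$, and
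different values of~$q$ give different orbits.

\subsection{The upper bounds in Theorem~\ref{thm:types}(2) and (3)}

Let~$1\le r<\infty$, and let~$\Omega$ be the abelian group induced
by~$\Gamma^\circ$ on~$W$. The image of~$\Omega$ under~$(\chi_i)_i$ is
finitely generated. The kernel is unipotent and commutative, so the
logarithm embeds it in a finite-dimensional rational vector space. Hence
there is a~$g$ such that every finitely generated subgroup of~$\Omega$
can be generated by~$g$ elements. It follows
that~$|\Omega/\Omega^n|\le n^g$, and that~$\Omega$ has at most~$n^{g^2}$
subgroups of index~$n$.

By Proposition~\ref{prop:reduction}, it is enough to show the following.
If~$\Omega'\subset\Omega$ has index~$n$, then the logarithm of the number
of its fixed points on~$X_W$ is~$\bigo(n)$ if~$r=1$,
and~$\littleo(n^{1/r})$ if~$r\ge2$.

A composition series of~$W$ filters~$X_W$, with
quotients~$(\K_i\otimes\Q_S)/L_i$. Here~$L_i$ is a~$\Z_S$-lattice, which
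we may scale to lie in the ring~$\mathfrak O_i$ of~$S$-integers of~$\K_i$.
The number of fixed points on~$X_W$ is at most the product of the
numbers on these quotients. So we fix~$i$ and drop it from the notation.

Let~$\mathfrak a\subset\mathfrak O$ be the non-zero ideal generated by
the numbers~$u-1$ with~$u\in\chi(\Omega')$. A fixed point is represented
by some~$y\in\K$ with~$(u-1)y\in L\subset\mathfrak O$ for all such~$u$.
So~$y\in\mathfrak a^{-1}$, and there are at
most~$[\mathfrak O:L][\mathfrak O:\mathfrak a]$ fixed points.

Fix a subgroup of~$\chi(\Omega)$ isomorphic to~$\Z^r$. The Weil
height~$h$ extends from it to a norm on~$\R^r$, and~$\chi(\Omega')$ meets
it in a lattice of index at most~$n$. Any~$u\ne1$ in this lattice gives
\[
\log[\mathfrak O:\mathfrak a]\le Ch(u).
\]
If~$r=1$ we may take~$h(u)\le Cn$, as required.

Let~$r\ge2$. Minkowski's second theorem provides multiplicatively
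independent~$u,v$ in the lattice with~$h(u)\le h(v)$
and~$h(u)h(v)^{r-1}\le Cn$. Corvaja and Zannier~\cite[Cor.~1
and~(1.3)]{CZ} proved that, for any~$\epsilon>0$, multiplicatively
independent~$S$-units of~$\K$ satisfy
\[
\log[\mathfrak O:(u-1,v-1)]\le\epsilon\max\{h(u),h(v)\}+C_\epsilon.
\]
A minimum is at most a weighted geometric mean, so for~$\epsilon<1$
\[
\log[\mathfrak O:\mathfrak a]\le\min\{Ch(u),\epsilon h(v)\}+C_\epsilon
\le C\epsilon^{1/2}n^{1/r}+C_\epsilon.
\]
Since~$\epsilon$ is arbitrary, this is the required bound.

\subsection{The lower bounds in Theorem~\ref{thm:types}(2) and (3)}

By Lemma~\ref{lem:rank} there is a submodule~$U\cong\K$ of~$W$ on
which~$\Gamma^\circ$ acts through a group~$\chi(\Gamma^\circ)$ of rank
exactly~$r$. Write~$X_U=(\K\otimes\Q_S)/L$ with~$L\subset\mathfrak O$, as
before. By~\eqref{eq:points} it is enough to bound~$\points(N)$ from
below.

Let~$r=1$, and let~$\xi\in\chi(\Gamma^\circ)$ have infinite order. The
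number of points of~$X_U$ fixed by~$\xi^n$ is
\[
[L:(\xi^n-1)L]=\prod_w|\xi^n-1|_w,
\]
where~$w$ runs over the places above~$S$ and infinity. Each of these
points has an orbit of size at most~$Cn$. Suppose that there are~$t$ such
places, and consider the inequality
\[
|\xi^n-1|_w\ge\epsilon\max\{1,|\xi|_w\}^n
\]
for a small fixed~$\epsilon>0$. If~$|\xi|_w\ne1$, it holds for all
large~$n$. If~$|\xi|_w=1$, it fails for at most one of any~$t+1$
consecutive integers, since~$\xi^j\ne1$ for~$1\le j\le t$. So among
any~$t+1$ consecutive large integers there is an~$n$ for which it holds
at every~$w$. By Kronecker's theorem~$\prod_w\max\{1,|\xi|_w\}>1$, and
the lower bound in~(2) follows.

For~(3) we need a version for split primes of~\cite[Prop.~10]{APR}. The
counting argument is the one used there.

\begin{lemma}\label{lem:apr}
Let~$E/\Q$ be a finite Galois extension. There is a~$c>0$ with the
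following property. For every large~$x$ there is a positive
integer~$n\le x^2$ such that at least~$x^{c/\log\log x}$ primes~$p$
split completely in~$E$ and have~$p-1$ dividing~$n$.
\end{lemma}

\begin{proof}
Let~$q$ be prime to the discriminant of~$E$, so
that~$\operatorname{Gal}(E(\zeta_q)/E)=(\Z/q)^\times$. Let~$\Pi(x,q)$
count the primes~$p\le x$ that split completely in~$E(\zeta_q)$. We
apply the theorem of Thorner and Zaman~\cite[Th.~1.4]{TZ}
to~$E(\zeta_q)/\Q$ and this abelian subgroup. It shows that if~$\eta>0$
is small,~$x$ is large and~$q\le x^\eta$, then
\[
\Pi(x,q)\ge
\frac{\operatorname{Li}(x)-\operatorname{Li}(x^\beta)}
{2[E:\Q]\varphi(q)}.
\]
Here~$\beta<1$ is a possible exceptional real zero of the
Hecke~$L$-function of a real character
of~$\operatorname{Gal}(E(\zeta_q)/E)$. The term in~$\beta$ is omitted if
there is no such zero.

Let~$Q$ be the product of the primes up to~$\frac12\eta\log x$ that are
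unramified in~$E$, so that~$Q\le x^\eta$. At most one real character
of~$\operatorname{Gal}(E(\zeta_Q)/E)$ has an~$L$-function with a real
zero exceeding~$1-c_1/(\eta\log x)$, where~$c_1>0$ depends only on~$E$
(see~\cite[Sec.~1.2]{TZ}). For large~$x$ it is not the trivial
character. If it exists, view it as a Dirichlet character and remove
from~$Q$ one prime dividing its conductor.

For every~$q$ dividing~$Q$ we now have~$x^\beta\le e^{-c_1/\eta}x$.
Taking~$\eta$ small gives~$\Pi(x,q)\ge x/(C\varphi(q)\log x)$. Also, at
least~$\lfloor x/Q\rfloor\varphi(q)$ positive integers~$j\le x$
have~$\gcd(j,Q)=Q/q$. Let~$Q$ have~$\omega$ prime factors. Summing
over~$q$, we find at least
\[
\frac{2^{\omega}x^2}{CQ\log x}
\]
pairs~$(j,p)$ in which~$j,p\le x$, the prime~$p$ splits completely
in~$E$, and~$Q$ divides~$j(p-1)$. There are at most~$x^2/Q$ possible
values of~$j(p-1)$. So some value~$n$ arises from at
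least~$2^\omega/(C\log x)$ pairs, and these involve distinct primes.
Finally,~$\omega\ge\log x/(C\log\log x)$.
\end{proof}

Apply the lemma to the Galois closure of~$\K$. Discard the primes that
lie in~$S$ or divide~$[\mathfrak O:L]$, and let~$q$ be the product of
those that remain. The~$q$-torsion of~$X_U$ is isomorphic
to~$\mathfrak O/q\mathfrak O$, and~$u^n\equiv1\bmod q$ for every
unit~$u$ of~$\mathfrak O$. So~$\Gamma^\circ$ acts on these points
through~$\chi(\Gamma^\circ)/\chi(\Gamma^\circ)^n$, a group of order at
most~$Cn^r$. Therefore
\[
\log\points(Cx^{2r})\ge\log q\ge\bigl(x^{c/\log\log x}-C\bigr)\log2
\]
for all large~$x$. This gives the lower bound in~(3), and completes the
proof of Theorem~\ref{thm:types}.

\section{Proof of Theorem~\ref{thm:pot}}

We return to the notation of Section~\ref{sec:local}, and assume
that~$V^G=0$. By Lemma~\ref{lem:torsion}, every closed orbit consists of
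torsion points.

\subsection{The exponent}

The next lemma shows that only finitely many levels~$k$ affect the
singularity at~$a$.

\begin{lemma}\label{lem:deep}
The maximum in~\eqref{eq:a} exists and is attained by finitely many
pairs~$(k,m)$, and~$a>0$. There is a~$\delta>0$ such that
\begin{equation}\label{eq:deep}
\sum_{\substack{v\in(\Z/p^k)^d\\ v\text{ primitive}}}
|K_pv|^{-1-\sigma}\le Cp^{e(1+a)-\delta k/2}
\end{equation}
for all~$p\notin S$, all~$k\ge1$ and all~$\sigma\ge a-\delta$.
\end{lemma}

\begin{proof}
Take a resolution~$\theta\colon Y\to\mathbb A^d$ of~$I_1,\dots,I_\ell$,
with the notation of~\eqref{eq:denef}, and put~$N_0=0$. Since~$V^G=0$,
the ideal~$I_1\otimes\Q$ is the maximal ideal at the origin. So for
large~$p$ a vector~$x$ is primitive exactly when~$\ord I_1(x)=0$.

Let~$\mathcal A$ be the set of~$\alpha$ with~$E_\alpha^\circ\ne\varnothing$
and~$N_1\cdot\alpha=0$. As the~$E_i$ have normal crossings,~$\mathcal A$
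is the set of integer points in a finite union~$\mathcal A_\R$ of closed
coordinate orthants. For~$\alpha\in\mathcal A_\R$ put
\[
m(k,\alpha)=\max_{0\le j\le\ell}(jk-N_j\cdot\alpha).
\]
The term~$j=1$ shows that~$m(k,\alpha)\ge k$. By~\eqref{eq:minors}
and~\eqref{eq:denef}, for large~$p$,
\[
|Z_{k,m}(\F_p)|=\sum_{\alpha\in\mathcal A,\ m(k,\alpha)=m}
\kappa_\alpha(p)\,p^{dk-\nu\cdot\alpha}.
\]
Let~$p\to\infty$ through the primes that split completely in a field
over which all components of~$Z_{k,m}$ and of the~$E_\alpha^\circ$ are
defined. The Lang--Weil estimate then shows that
\begin{equation}\label{eq:dim}
n(k,m)=\max\{dk-\nu\cdot\alpha\colon
\alpha\in\mathcal A,\ m(k,\alpha)=m\},
\end{equation}
and that~$Z_{k,m}(\C)$ is empty exactly when there is no such~$\alpha$.

Define
\[
\lambda=\sup_{\alpha\in\mathcal A_\R}
\frac{d-\nu\cdot\alpha}{m(1,\alpha)}.
\]
Taking~$\alpha=0$ gives~$\lambda\ge d/\ell\ge1$, so only the
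region~$\nu\cdot\alpha\le d$ matters. That region is a finite union of
rational polytopes on each of which~$m(1,\alpha)$ is affine. The
supremum is therefore attained at a vertex, which is a rational point.
By homogeneity,
\begin{equation}\label{eq:lambda}
dk-\nu\cdot\alpha\le\lambda\,m(k,\alpha)
\qquad(k\ge1,\ \alpha\in\mathcal A),
\end{equation}
with equality for some~$k$ and~$\alpha$.

By~\eqref{eq:dim}, some ratio~$(n(k,m)+1)/m$ exceeds~$\lambda$, while
every such ratio is at most~$\lambda+1/k$. For each~$k$ we
have~$m\le dk$. So the maximum exists, finitely many pairs attain it,
and~$1+a>\lambda\ge1$.

Choose~$0<\delta<1$ with~$\lambda+2\delta\le1+a$. It is enough to
prove~\eqref{eq:deep} for~$\sigma=a-\delta$. For large~$p$,
formula~\eqref{eq:denef} gives
\begin{equation}\label{eq:lieSum}
\sum_vp^{-(1+\sigma)m(v)}\le C\sum_{\alpha\in\mathcal A}p^{T(k,\alpha)},
\end{equation}
where~$T(k,\alpha)=dk-\nu\cdot\alpha-(1+\sigma)m(k,\alpha)$.

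The same bound holds for each of the finitely many other primes. To see
this, note that the preimage in~$Y(\Q_p)$ of the set of primitive vectors
is compact, and that it misses the divisors with~$N_{1,i}>0$. Cover it
by finitely many charts isomorphic to~$\Z_p^d$, in which the~$E_i$ that
meet the chart are coordinate hyperplanes. The valuations of the
corresponding coordinates form a vector~$\alpha\in\mathcal A$. On each
chart~$\ord I_j=N_j\cdot\alpha+\bigo(1)$, and the Jacobian has
valuation~$\sum_i(\nu_i-1)\alpha_i+\bigo(1)$. Changing variables
gives~\eqref{eq:lieSum}.

By~\eqref{eq:lambda} we have~$T(k,\alpha)\le-\delta k$. We also
have~$T(k,\alpha)\le dk-\nu\cdot\alpha$. Combine these with
weights~$1-\epsilon$ and~$\epsilon=\delta/4d$ to get
\[
T(k,\alpha)\le-\tfrac12\delta k-\epsilon\,\nu\cdot\alpha.
\]
Since~$\sum_\alpha p^{-\epsilon\nu\cdot\alpha}\le(1-2^{-\epsilon})^{-u}$,
the sum~\eqref{eq:lieSum} is at most~$Cp^{-\delta k/2}$. Now
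apply Lemma~\ref{lem:lie}.
\end{proof}

Write~$\mathcal D$ for the set of pairs~$(k,m)$ that attain the maximum
in~\eqref{eq:a}.

\subsection{Euler products}

The series~$\dirichlet_\Gamma$ need not have an Euler product, but it is
a finite combination of series that do. The finite
group~$\Phi=\overline\Gamma/K$ permutes the~$K$-orbits
on~$X_{\mathrm{tors}}$. Write~$\Phi_\tau$ for the stabilizer of
the~$K$-orbit~$\tau$. The~$\Gamma$-orbit containing~$\tau$ is a union
of~$[\Phi:\Phi_\tau]$ orbits of~$K$, all of the same size. Hence
\begin{equation}\label{eq:Korbits}
\dirichlet_\Gamma(z)=\sum_{K\text{-orbits }\tau}
[\Phi:\Phi_\tau]^{-1-z}|\tau|^{-z}.
\end{equation}
For a subgroup~$\Theta\le\Phi$, let~$D_\Theta(z)$ be the sum
of~$|\tau|^{-z}$ over the~$K$-orbits fixed by~$\Theta$. M\"obius
inversion in the lattice of subgroups of~$\Phi$ gives
\begin{equation}\label{eq:mobius}
\dirichlet_\Gamma(z)=\sum_{\Theta\le\Phi}
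\Bigl(\sum_{\Theta'\le\Theta}\mu(\Theta',\Theta)[\Phi:\Theta']^{-1-z}\Bigr)
D_\Theta(z).
\end{equation}

Choose a set~$\Psi\subset\Gamma$ of representatives for~$\Theta$,
containing the identity. Since~$K$ is a product, the orbit~$Kx$ is fixed
by~$\Theta$ exactly when every component~$x_p$ is~$\Psi$-stable.
By~\eqref{eq:mult} we have~$D_\Theta=\prod_{p\notin S}D_{\Theta,p}$,
where
\[
D_{\Theta,p}(z)=1+\sum_{k\ge1}\sum_v|K_pv|^{-1-z}
\]
and~$v$ runs over the primitive~$\Psi$-stable vectors in~$(\Z/p^k)^d$.

Let~$w_{\Theta,k,m,c}$ be the functions given by
Proposition~\ref{prop:level}, and put
\[
\beta_\Theta(z)=\sum_{(k,m)\in\mathcal D}\sum_c
\overline w_{\Theta,k,m,c}\,c^{1+z}.
\]
Taking~$\Theta$ to be the trivial group, define
\begin{equation}\label{eq:b}
b=\beta_1(a)=\sum_{(k,m)\in\mathcal D}\sum_c
\overline w_{1,k,m,c}\,c^{1+a}.
\end{equation}
This number is positive by Proposition~\ref{prop:level}. It is algebraic
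because~$a$ and the means are rational. It depends only on~$H$ and~$\rho$,
and so only on~$G$. Requiring stability can only decrease the counts in
Proposition~\ref{prop:level}(2), so~$0\le\beta_\Theta(a)\le b$.

\begin{lemma}\label{lem:euler}
The series~$D_\Theta$ converges absolutely for~$\Re(z)>a$, and there
\[
D_\Theta(z)=g_\Theta(z)(z-a)^{-\beta_\Theta(z)},
\]
where~$g_\Theta$ is holomorphic on a neighbourhood of~$\Re(z)\ge a$.
Moreover~$g_1(a)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deep}, each~$D_{\Theta,p}$ is holomorphic
for~$\Re(z)>a-\delta$. The same lemma gives a~$k_0$, exceeding every~$k$
that occurs in~$\mathcal D$, such that the levels~$k>k_0$
contribute~$\bigo(p^{-2})$ there.

There remain finitely many pairs~$(k,m)$. By
Proposition~\ref{prop:level}, for large~$p$ each of them contributes
\[
p^{n(k,m)-m(1+z)}
\Bigl(\sum_cw_{\Theta,k,m,c}(p)\,c^{1+z}+\bigo(p^{-1/2})\Bigr),
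\]
locally uniformly in~$z$. If~$(k,m)\in\mathcal D$, the exponent of~$p$
is~$-1-m(z-a)$. Otherwise it is less than~$-1$ at~$z=a$. For large~$p$
put
\[
U_p(z)=\sum_{(k,m)\in\mathcal D}\sum_c
w_{\Theta,k,m,c}(p)\,c^{1+z}\,p^{-1-m(z-a)},
\]
and put~$U_p=0$ for the other primes. If~$\eta>0$ is small, then
\[
D_{\Theta,p}(z)=1+U_p(z)+\bigo(p^{-1-\eta}),\qquad
U_p(z)=\bigo(p^{-3/4}),
\]
locally uniformly for~$\Re(z)>a-\eta$. This proves absolute convergence
for~$\Re(z)>a$. It also shows that~$\prod_pD_{\Theta,p}e^{-U_p}$ converges
absolutely to a holomorphic function on~$\Re(z)>a-\eta$. That function is
non-zero at~$a$, since~$D_{\Theta,p}(a)\ge1$.

Artin~$L$-functions have no zeros or poles on~$\Re(s)\ge1$, apart from
the pole at~$1$ that comes from the trivial character. So for any
Frobenian~$w$, the function
\[
\sum_pw(p)p^{-s}+\overline w\log(s-1)
\]
extends holomorphically to a neighbourhood of~$\Re(s)\ge1$.
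Taking~$s=1+m(z-a)$, we see
that~$\sum_pU_p(z)+\beta_\Theta(z)\log(z-a)$ extends holomorphically to a
neighbourhood of~$\Re(z)\ge a$. Exponentiating gives the stated formula,
with~$g_\Theta(a)\ne0$. Finally,~$g_1$ is positive on the real axis to
the right of~$a$, so~$g_1(a)>0$.
\end{proof}

Together with~\eqref{eq:mobius}, this proves the assertions about the
convergence and continuation of~$\dirichlet_\Gamma$.

\subsection{The Tauberian argument}

The exponents~$\beta_\Theta(z)$ vary with~$z$, so we need the
Ikehara--Ingham--Delange theorem in the following
form~\cite[Th.~II.7.13]{Ten}. Let~$D(z)=\sum a_nn^{-z}$ have non-negative
coefficients and converge for~$\Re(z)>a>0$. Given~$b>0$ and~$\gamma>0$,
put
\[
F(s)=\frac{D(a+s)}{a+s}-\frac{\gamma}{s^b}.
\]
Suppose that, for every~$T>0$,
\begin{equation}\label{eq:tauber}
\sigma^{b-1}\int_{-T}^{T}|F(2\sigma+{\rm i}y)-F(\sigma+{\rm i}y)|\,dy
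\longrightarrow0\quad\text{as }\sigma\to0^+.
\end{equation}
Then~$\sum_{n\le N}a_n\sim CN^a(\log N)^{b-1}$ with~$C>0$.

Take~$D=\dirichlet_\Gamma$. By~\eqref{eq:mobius} and
Lemma~\ref{lem:euler},
\[
\frac{\dirichlet_\Gamma(a+s)}{a+s}=\sum_{\Theta}f_\Theta(s)\,
s^{-\beta_\Theta(a)}
\exp\bigl((\beta_\Theta(a)-\beta_\Theta(a+s))\log s\bigr),
\]
where each~$f_\Theta$ is holomorphic on a neighbourhood of~$\Re(s)\ge0$.
On bounded subsets of~$\Re(s)>0$, the exponential factor
is~$1+\bigo(|s\log s|)$ and its derivative is~$\bigo(1+|\log s|)$.

Let~$\gamma$ be the sum of~$f_\Theta(0)$ over those~$\Theta$
with~$\beta_\Theta(a)=b$. Then~$\sigma^b\dirichlet_\Gamma(a+\sigma)\to
a\gamma$ as~$\sigma\to0^+$. The terms of~\eqref{eq:mobius} may have
different signs. However,~\eqref{eq:Korbits} shows that
\[
\dirichlet_\Gamma(a+\sigma)\ge|\Phi|^{-1-a-\sigma}D_1(a+\sigma),
\]
so~$a\gamma\ge|\Phi|^{-1-a}g_1(a)>0$.

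Choose~$\epsilon>0$ smaller than~$1$, than~$b$, and than every non-zero
difference~$b-\beta_\Theta(a)$. Differentiating term by term gives
\[
F'(s)=\bigo(|s|^{\epsilon-b-1})
\]
on bounded subsets of~$\Re(s)>0$. The expression in~\eqref{eq:tauber} is
therefore at most a constant multiple of
\[
\sigma^b\int_{-\infty}^{\infty}|\sigma+{\rm i}y|^{\epsilon-b-1}\,dy
=\bigo(\sigma^\epsilon).
\]
So~\eqref{eq:tauber} holds, and~$\pi_\Gamma(N)\sim CN^a(\log N)^{b-1}$.
This completes the proof of Theorem~\ref{thm:pot}.

\end{document}
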